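\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Env}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Truncated cofibrant replacements]{Truncated cofibrant replacements and the homotopy category of $GL(m|n)$}
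\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heidersdorf and Weissauer that the homotopy category $\Ho\T$ of $GL(m|n)$, divided by its negligible morphisms, is the semisimple representation category of an affine supergroup scheme. We write down a cofibrant replacement of the unit by means of a symmetric algebra and truncate it by degree. This represents each object of $\Ho\T$ by a finite dimensional module to which all its endomorphisms lift, and semisimplicity follows from Fitting's lemma. The same constructions give the monoidal model structure, the vanishing and finiteness theorems for $GL(m|n)$, and the description of $\Ho\T$ as a Verdier quotient.
\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}: 17B10, 18M05, 18N40, 20G05}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The homotopy category of $GL(m|n)$}
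Tensor products of representations of $GL(m|n)$ are hard to decompose, and one way to simplify them is to discard a tensor ideal. Heidersdorf and Weissauer \cite{HW} do this for the ideal of anti Kac objects. Let $k$ be algebraically closed of characteristic $0$ and $m,n\geq 1$. Let $\C$ be the category of all algebraic representations of $GL(m|n)$, and $\T$ the subcategory of finite dimensional ones. A morphism of $\C$ is a \emph{weak equivalence} if it becomes invertible in the stable category of the subgroup $P^+$ of upper triangular block matrices. Inverting the weak equivalences gives the homotopy category $\Ho\C$, in which $\T$ generates a full triangulated subcategory $\Ho\T$. The objects that become zero are those which are projective over $P^+$. They form a subcategory $\C_-$.

\subsection{Cofibrant replacements and the semisimple quotient}
Our purpose is a simpler proof of the main theorem of \cite{HW} on this category, which is Theorem 16.4 there. (We use the numbering of the arXiv version.)

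\begin{theorem*} (Theorem \ref{thm:semisimple})
The quotient of $\Ho\T$ by the ideal $\N$ of negligible morphisms is semisimple, and is tensor equivalent to the representation category of an affine supergroup scheme.
\end{theorem*}

On the way we prove the statement which Heidersdorf and Weissauer single out as their main technical result \cite[Theorem 13.10]{HW}.

\begin{theorem*} (Theorem \ref{thm:good})
Each $X\in\T$ has a cofibrant replacement $q_X:QX\to X$ such that, for each $Y\in\T$, some submodule $K'\subset\ker q_X$ of finite codimension in $QX$ lies in $\C_-$ and satisfies $\Hom_\C(K',Y)=0$.
\end{theorem*}

We also recover the monoidal model structure for every quasireductive supergroup $G$ and every subgroup $H\supset G_0$ (Theorem \ref{thm:model}). For $GL(m|n)$ we recover the vanishing theorem (Theorem \ref{thm:vanishing}) and the description of $\Ho\T$ as a Verdier quotient (Theorem \ref{thm:verdier}). No result of \cite{HW} is used in the proofs.

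\subsection{The method}
There are two constructions. The first is a formula for a cofibrant replacement of the unit,
\[ \Omega=V\otimes 1+I\otimes R\ \subset\ V\otimes R,\qquad R=\Sym(E)/(e-1). \]
Here $V$ is the Kac module of the trivial weight, $I=\ker(V\to\one)$, and $E$ is a finite dimensional module with an invariant vector $e$. The point of using an algebra is that $R$ is projective over $P^+$ as soon as its unit factors through a projective module.

The second is a truncation. Representations of $GL(m|n)$ are $\mathbb Z$-graded, and we let $\tau_dX$ be the submodule generated in degrees $\leq d$. By the PBW theorem $\tau_dX$ depends only on the action of $P^+$, and this forces $\tau_d$ to preserve $\C_-$. For $X\in\T$ and $d\ll0$ the module $QX/\tau_dQX$, where $QX=\Omega\otimes X$, is therefore a finite dimensional substitute for $X$. Since $\tau_d$ is a functor, every endomorphism of this module in $\Ho\T$ comes from a module endomorphism. Semisimplicity can then be checked inside $\T$, where it is elementary.

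\subsection{Relation to earlier work}
The proof in \cite{HW} goes as follows. The equality $\End(\one)=k$ is derived from clean decompositions and a weight-bounded small object argument (Sections 8--11 there). A replacement of $\one$ is built as the cohomology of a complex, using the structure of the projective cover of $\one$ (Section 13). Semisimplicity is obtained by restricting to $GL(m-n+1|1)$, computing that case from the classification of its indecomposable modules, and applying a criterion of Andr\'e and Kahn (Sections 15--18). None of these steps is needed here. Beyond standard facts on modules and triangulated categories we use only Deligne's characterization of super tannakian categories, in the last line and in the same way as \cite{HW}.

Several ideas are borrowed. The passage from $\Omega$ to $\Omega\otimes X$ and the deduction of Theorem \ref{thm:verdier} from Theorem \ref{thm:good} follow \cite{HW}; see also \cite[Section 7]{Weissauer} for an earlier account of $\Ho\T$. On anti Kac objects, $\tau_d$ is the degree filtration of \cite[Section 14]{HW}. We apply it to modules that have no anti Kac filtration. The algebra $\Sym(E)/(e-1)$ is the one with which Deligne splits exact sequences \cite[7.14]{Deligne-tannakiennes}. The pair $(\Omega,R)$ plays the role of Rickard's idempotent modules \cite{Rickard}, and the step from $R$ to $\Omega$ is a form of Salce's argument \cite{Salce}. Theorem \ref{thm:model} is an explicit instance of the correspondence between cotorsion pairs and model structures \cite{Hovey-cotorsion, BR}. The final trace argument is the usual one for semisimplifications \cite{AK, EO}.

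\subsection{Scope}
We work with supergroups throughout and do not treat the abstract pairs of Frobenius categories of \cite[Section 4]{HW}. The axiomatic vanishing theorem \cite[Theorem 11.1]{HW} is discussed in Section \ref{sec:weights}. We prove it under one additional hypothesis, which holds for $GL(m|n)$, and show by an example that it fails without such a hypothesis. That section is not needed for the theorems above.


\part{The induced model structure}

\section{Background on representations of supergroups}

\subsection{Restriction and induction}
In this part $k$ is any field of characteristic $0$. Let $G$ be an affine supergroup of finite type whose underlying even group $G_0$ is reductive, and let $G_0\subset H\subset G$ be a closed subgroup. Write $\g_0\subset\h\subset\g$ for the Lie superalgebras. Let $\C$ and $\D$ be the categories of all algebraic representations of $G$ and $H$, with parity preserving morphisms. Let $\T\subset\C$ consist of the finite dimensional ones.

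An object of $\C$ is the same as a $\g$-module with a compatible algebraic action of $G_0$ \cite{Masuoka, Serganova}. The restriction functor $U:\C\to\D$ has the left adjoint $F(A)=\Env(\g)\otimes_{\Env(\h)}A$. By the PBW theorem $F$ is exact, and $F(A)\cong\Lambda(\g/\h)\otimes A$ as a $G_0$-module. We have the usual tensor identity
\begin{equation}\label{eq:tensor}
F(A)\otimes X\cong F(A\otimes UX).
\end{equation}

\subsection{Projective objects}
The module $P_G=\Env(\g)\otimes_{\Env(\g_0)}\one$ is finite dimensional and maps onto $\one$. By \eqref{eq:tensor} for the subgroup $G_0$,
\[ \Hom_\C(P_G\otimes X,Y)=\Hom_{G_0}(X,Y)=\Hom_\C(X,P_G^\vee\otimes Y). \]
Representations of $G_0$ are semisimple. Hence the projective objects are the direct summands of the modules $P_G\otimes X$, and the injective objects are the direct summands of the modules $P_G^\vee\otimes Y$. Both $P_G$ and $P_G^\vee$ are summands of multiples $P_G\otimes P_G^\vee\otimes Z$, by the triangle identities, so the two classes coincide. Thus $\C$, $\T$ and likewise $\D$ are Frobenius categories in which the projectives form a tensor ideal. Their stable categories $\overline\C$, $\overline\T$, $\overline\D$ are triangulated, and short exact sequences give distinguished triangles \cite{Happel}. The functor $U$ preserves injectives, because $F$ is exact. It therefore induces a triangulated functor $\overline\C\to\overline\D$.

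\subsection{The subcategories $\C_\pm$}
Let $\W$ be the class of morphisms $f$ of $\C$ such that $Uf$ is invertible in $\overline\D$. These are the \emph{weak equivalences}. Put
\[ \C_-=\{K\in\C : UK\text{ is projective}\},\qquad \C_+=\{Z\in\C:\Ext^1(Z,\C_-)=0\}. \]
Both classes contain the projectives and are closed under direct summands. The class $\C_-$ is a tensor ideal, and $\W$ is stable under tensoring with any object. An epimorphism (resp.\ monomorphism) lies in $\W$ if and only if its kernel (resp.\ cokernel) lies in $\C_-$.

Objects of $\C_+$ are called \emph{cofibrant}. A \emph{cofibrant replacement} of $X$ is an epimorphism from a cofibrant object to $X$ with kernel in $\C_-$. The next two lemmas are standard; part (2) of the second is the countable case of Eklof's lemma \cite{Eklof}.

\begin{lem}\label{lem:lifting}
Let $A\subset B$, and let $p:X\to Y$ be an epimorphism with $\Ext^1(B/A,\ker p)=0$. Given $g:B\to Y$, every lift $A\to X$ of $g|_A$ extends to a lift of $g$.
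\end{lem}

\begin{proof}
Pulling back $p$ gives an extension $\tilde B$ of $B$ by $\ker p$ with a section $s$ over $A$. The extension $\tilde B/s(A)$ of $B/A$ by $\ker p$ splits. The preimage in $\tilde B$ of a complement to $\ker p$ is a complement to $\ker p$ containing $s(A)$.
\end{proof}

\begin{lem}\label{lem:cofibrant}
\begin{enumerate}
\item $F(A)\otimes X$ is cofibrant for all $A\in\D$ and $X\in\C$.
\item If $Z$ is the union of a chain $0=Z_0\subset Z_1\subset\cdots$ with cofibrant quotients $Z_{i+1}/Z_i$, then $Z$ is cofibrant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:tensor} we may take $X=\one$. An epimorphism $B\to F(A)$ with kernel in $\C_-$ splits over $H$. So the unit $A\to UF(A)$ lifts to $UB$, and the adjoint of the lift is a section $F(A)\to B$.

(2) Given an extension of $Z$ by an object of $\C_-$, Lemma \ref{lem:lifting} produces compatible sections over $Z_1,Z_2,\dots$.
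\end{proof}


\section{A formula for cofibrant replacements}\label{sec:formula}

\subsection{The algebra $R$}
Put $V=F(\one)$, and let $I$ be the kernel of the counit $V\to\one$. The $H$-module
\[ M=(\Env(\h)\otimes_{\Env(\g_0)}\one)^\vee \]
is finite dimensional and projective, and contains $\one$. Applying $F$ gives $I\subset V\subset F(M)$. We put
\[ E=F(M)/I,\qquad J=F(M/\one). \]
Then $E$ contains $V/I=\one$, and $E/\one\cong J$. Let $e\in E$ be the image of the generator $1\otimes 1$ of $V$. It is even and invariant. Using the supersymmetric algebra, define an algebra in $\C$ by
\[ R=\Sym(E)/(e-1). \]
The images $R_i$ of the $\Sym^i(E)$ form an exhaustive increasing filtration of $R$. Choosing a linear complement to $ke$ in $E$ shows that
\begin{equation}\label{eq:graded}
R_0=\one,\qquad R_i/R_{i-1}\cong\Sym^i(J).
\end{equation}

\begin{lem}\label{lem:R}
The module $R$ lies in $\C_-$.
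\end{lem}

\begin{proof}
The $H$-linear map $M\to F(M)\to E\to R$ sends $1$ to $1$. Hence the composite of $H$-linear maps
\[ R=\one\otimes R\longrightarrow M\otimes R\longrightarrow R\otimes R\xrightarrow{\ \mathrm{mult}\ }R \]
is the identity. So $UR$ is a summand of the projective module $M\otimes UR$.
\end{proof}

\subsection{The module $\Omega$}
We define
\[ \Omega=V\otimes R_0+I\otimes R\ \subset\ V\otimes R. \]
The two summands intersect in $I\otimes R_0$. Hence there is an exact sequence
\[ 0\longrightarrow I\otimes R\longrightarrow\Omega\xrightarrow{\ q\ }\one\longrightarrow0. \]
For $X\in\C$ put $QX=\Omega\otimes X$ and $q_X=q\otimes \mathrm{id}_X$.

\begin{prop}\label{prop:replacement}
For every $X\in\C$ the morphism $q_X:QX\to X$ is a cofibrant replacement.
\end{prop}

\begin{proof}
The kernel $I\otimes R\otimes X$ is in $\C_-$ by Lemma \ref{lem:R}. The submodules $(V\otimes R_0+I\otimes R_i)\otimes X$ exhaust $QX$. By \eqref{eq:graded} the successive quotients are $V\otimes X$ and the $I\otimes\Sym^i(J)\otimes X$ for $i\geq1$. In characteristic $0$, $\Sym^i(J)$ is a summand of $J^{\otimes i}$. Both $V$ and $J$ are in the image of $F$, so Lemma \ref{lem:cofibrant} shows that $QX$ is cofibrant.
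\end{proof}


\section{The homotopy category and the model structure}

\subsection{Morphisms in $\Ho\C$}
Let $\gamma:\C\to\Ho\C=\C[\W^{-1}]$ be the localization, and write $[X,Y]$ for its morphism spaces. Since $\W$ is stable under tensoring with objects, the tensor product descends to $\Ho\C$ and $\gamma$ is a tensor functor. We usually omit $\gamma$ on objects.

\begin{prop}\label{prop:hom}
The category $\Ho\C$ is the Verdier quotient $\overline\C/\overline\C_-$. For cofibrant $Z$ and arbitrary $Y$ we have
\[ [Z,Y]=\Hom_{\overline\C}(Z,Y). \]
In particular every element of $[X,Y]$ has the form $\gamma(f)\gamma(q_X)^{-1}$ with $f\in\Hom_\C(QX,Y)$, and $\overline\C_+\to\Ho\C$ is an equivalence of triangulated categories.
\end{prop}

\begin{proof}
Suppose $f-g=ba$ with $a:X\to P$, $b:P\to Y$ and $P$ projective. The maps $(\mathrm{id},a),(\mathrm{id},0):X\to X\oplus P$ are sections of the same weak equivalence, so they agree in $\Ho\C$. Composing with $(g,b)$ gives $\gamma(f)=\gamma(g)$. Thus $\Ho\C=\overline\C[\W^{-1}]$. Now $\overline\C_-$ is the kernel of $\overline\C\to\overline\D$, and $\W$ consists of the morphisms with cone in $\overline\C_-$. This proves the first claim.

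Since $\Ext^1(Z,K)=\Hom_{\overline\C}(Z,K[1])$, the subcategory $\overline\C_+$ is the left orthogonal of $\overline\C_-$. So it is triangulated, and $\Hom_{\overline\C}(Z,-)$ inverts $\W$ for $Z\in\C_+$. The formula for $[Z,Y]$ follows by the calculus of fractions \cite[Chapters 2 and 9]{Neeman}. The remaining claims follow from Proposition \ref{prop:replacement}.
\end{proof}

\subsection{The monoidal model structure}
The model category axioms are not used later, but they are now quick to check. A model structure is determined by its weak equivalences and fibrations, so the one below is that of \cite[Theorem 7.1]{HW}.

\begin{thm}\label{thm:model}
The category $\C$ is a monoidal model category in the sense of \cite{Hovey}. The weak equivalences are $\W$, the fibrations are the epimorphisms, and the cofibrations are the monomorphisms with cokernel in $\C_+$.
\end{thm}

\begin{proof}
As a category of comodules over a Hopf superalgebra, $\C$ is bicomplete and closed monoidal. The retract and two out of three axioms are clear. If $Z\in\C_+\cap\C_-$, then $P_G\otimes Z\to Z$ has kernel in $\C_-$ and hence splits. So the trivial cofibrations are the monomorphisms with projective cokernel. Both lifting axioms now follow from Lemma \ref{lem:lifting}.

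Let $f:X\to Y$. It factors as $X\to X\oplus(P_G\otimes Y)\to Y$, a trivial cofibration followed by a fibration. For the other factorization embed $X$ into $Y'=Y\oplus(R\otimes X)$ by $x\mapsto(f(x),1\otimes x)$. Then $f$ is the composite
\[ X\longrightarrow(\Omega\otimes Y')/(I\otimes R\otimes X)\longrightarrow Y'\longrightarrow Y. \]
The first arrow is injective with cokernel $Q(Y'/X)\in\C_+$. The other two are surjective, with kernels $I\otimes R\otimes(Y'/X)$ and $R\otimes X$ in $\C_-$. Both factorizations are functorial.

A cofibrant $Z$ is a summand of $\Omega\otimes Z$, so $\C_+$ is a tensor ideal by Proposition \ref{prop:replacement}. The pushout product of cofibrations $A\subset B$ and $A'\subset B'$ is a monomorphism with cokernel $(B/A)\otimes(B'/A')$. This is cofibrant, and it is projective if one factor is. The unit axiom holds because $\W$ is stable under tensoring with objects.
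\end{proof}


\part{The $GL(m|n)$-case}

From now on $k$ is algebraically closed of characteristic $0$. Except in Section \ref{sec:weights}, $G=GL(m|n)$ with $m,n\geq1$, and $H=P^+$. Then $\g=\g_{-1}\oplus\g_0\oplus\g_1$ and $\h=\g_0\oplus\g_1$, where $\g_1$ and $\g_{-1}$ are the upper right and lower left blocks. We put $\Lambda=\Env(\g_1)=\Lambda(\g_1)$.

\section{Degree truncation}

\subsection{The functors $\tau_d$}
The central cocharacter $t\mapsto\mathrm{diag}(t\cdot 1_m,1_n)$ of $G_0$ defines a grading $A=\bigoplus_{i\in\mathbb Z}A_i$ on every representation of $G_0$, $H$ or $G$. Morphisms and $G_0$ preserve the degree, and $\g_{\pm1}$ changes it by $\pm1$. Put $A_{\leq d}=\bigoplus_{i\leq d}A_i$. For an $H$-module $A$ define
\[ \tau_dA=\Lambda\cdot A_{\leq d}\ \subset\ A. \]
This is an $H$-submodule, and $\tau_d$ is an additive functor.

\begin{lem}\label{lem:truncation}
For $X\in\C$ the subspace $\tau_dX$ is the $G$-submodule generated by $X_{\leq d}$. If $X\in\C_-$, then $\tau_dX\in\C_-$.
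\end{lem}

\begin{proof}
The space $X_{\leq d}$ is stable under $G_0$ and $\g_{-1}$, and $\Env(\g)=\Lambda\cdot\Env(\g_0\oplus\g_{-1})$ by the PBW theorem. This gives the first claim. The projective $H$-modules are the summands of the modules $\Env(\h)\otimes_{\Env(\g_0)}B=\Lambda\otimes B$, with $B$ a representation of $G_0$. Since $\Lambda$ lives in degrees $\geq0$, we have $\tau_d(\Lambda\otimes B)=\Lambda\otimes B_{\leq d}$, which is projective. An additive functor preserves summands, so the second claim follows.
\end{proof}

\subsection{The weights of $\Omega$}

\begin{lem}\label{lem:weights}
Every weight of $\ker q=I\otimes R$ is a nonempty sum of negative odd roots. The spaces $\Omega_i$ are finite dimensional and vanish for $i>0$.
\end{lem}

\begin{proof}
As $G_0$-modules, $V$ and $M$ are both isomorphic to $\Lambda(\g_{-1})$, and $J\cong V\otimes(M/\one)$. So $I$ and $J$ are finite dimensional, and their weights are nonempty sums of negative odd roots. Each such root has degree $-1$, so $\Sym^i(J)$ lives in degrees $\leq-i$. Now apply \eqref{eq:graded}.
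\end{proof}

\begin{example}
For $GL(1|1)$ the module $J$ has an odd basis vector of degree $-1$ and an even one of degree $-2$. Thus $R$ and $\Omega$ have dimension one in each degree $\leq0$, in agreement with \cite[Example 13.8]{HW}.
\end{example}

\subsection{Truncated cofibrant replacements}
We say that an integer $d$ is \emph{below} $X\in\T$ if $X_{\leq d}=0$. This holds for all $d\ll0$.

\begin{thm}\label{thm:good}
Let $X\in\T$ and let $d$ be below $X$. Then $K'=\tau_dQX$ is contained in $\ker q_X$, lies in $\C_-$, and has finite codimension in $QX$. If $d$ is also below $Y\in\T$, then $\Hom_\C(K',Y)=0$.
\end{thm}

\begin{proof}
The map $q_X$ kills $(QX)_{\leq d}$. Hence $K'=\tau_d(\ker q_X)$, which is in $\C_-$ by Lemma \ref{lem:truncation}. The sum of the $(QX)_i$ with $i>d$ is finite dimensional by Lemma \ref{lem:weights}, and it maps onto $QX/K'$. Finally $K'$ is generated in degrees $\leq d$, where $Y$ vanishes.
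\end{proof}

For $d$ below $X$ we obtain a module $X^{(d)}=QX/\tau_dQX$ in $\T$ and a factorization of $q_X$,
\[ QX\xrightarrow{\ \pi\ }X^{(d)}\xrightarrow{\ s\ }X. \]
The morphism $\pi$ is in $\W$ because its kernel is in $\C_-$. Hence $s$ is in $\W$ too.

\begin{cor}\label{cor:lift}
The algebra homomorphism $\gamma:\End_\T(X^{(d)})\to[X^{(d)},X^{(d)}]$ is surjective.
\end{cor}

\begin{proof}
Let $u\in[X^{(d)},X^{(d)}]$. Since $QX$ is cofibrant, Proposition \ref{prop:hom} gives $\varphi\in\End_\C(QX)$ with $\gamma(\varphi)=\gamma(\pi)^{-1}u\,\gamma(\pi)$. As $\tau_d$ is a functor, $\varphi$ descends to an endomorphism $\bar\varphi$ of $X^{(d)}$, and $\gamma(\bar\varphi)=u$.
\end{proof}


\section{Morphisms in $\Ho\T$}

\subsection{Vanishing}
Let $L(\lambda)$ denote an irreducible module of highest weight $\lambda$, of either parity. Write $\lambda<\mu$ if $\mu-\lambda$ is a nonempty sum of positive roots.

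\begin{thm}\label{thm:vanishing}
Unless $\lambda<\mu$, the map $\Hom_\T(L(\mu),L(\lambda))\to[L(\mu),L(\lambda)]$ is surjective. In particular $[L(\mu),L(\lambda)]=0$ for $\mu<\lambda$, and $[L(\lambda),L(\lambda)]=k\cdot \mathrm{id}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:weights} all weights of $\ker q\otimes L(\mu)$ are $<\mu$. Unless $\lambda<\mu$, this module therefore has no quotient $L(\lambda)$. Then every morphism $QL(\mu)\to L(\lambda)$ factors through $q_{L(\mu)}$, and Proposition \ref{prop:hom} applies.
\end{proof}

\subsection{$\Ho\T$ as a Verdier quotient}
Put $\T_-=\T\cap\C_-$. These are the modules with an anti Kac filtration \cite[Proposition 3.6.2]{Germoni}, although we do not need this description.

\begin{thm}\label{thm:verdier}
The spaces $[X,Y]$ are finite dimensional for $X,Y\in\T$, and $\gamma$ induces an equivalence of triangulated tensor categories $\overline\T/\overline\T_-\to\Ho\T$. In particular every object of $\Ho\T$ is isomorphic to an object of $\T$.
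\end{thm}

\begin{proof}
Choose $d$ below $X$, $Y$ and $P_G\otimes Y$. By Theorem \ref{thm:good} every morphism from $QX$ to $Y$ or to $P_G\otimes Y$ factors through $\pi$. So every element of $[X,Y]$ equals $\gamma(f)\gamma(s)^{-1}$ for some $f\in\Hom_\T(X^{(d)},Y)$. This proves finiteness. The cone of $s$ is in $\overline\T_-$, so it also proves that $\overline\T/\overline\T_-\to\Ho\C$ is full.

Every morphism of $\overline\T/\overline\T_-$ is a morphism of $\T$ composed with an isomorphism. For faithfulness it therefore suffices to consider $f:X\to Y$ in $\T$ with $\gamma(f)=0$. By Proposition \ref{prop:hom}, $fq_X$ factors through a projective module, hence through the epimorphism $P_G\otimes Y\to Y$. Then $fs$ factors through $P_G\otimes Y$ as well, so $f=0$ in $\overline\T/\overline\T_-$.

The essential image of a fully faithful triangulated functor is a triangulated subcategory. It thus equals $\Ho\T$.
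\end{proof}

\begin{remark}
Idempotents lift along surjections of finite dimensional algebras, and they split in $\T$. By Corollary \ref{cor:lift}, $\Ho\T$ is therefore idempotent complete. So it makes no difference whether direct summands are allowed in the definition of $\Ho\T$.
\end{remark}


\section{The semisimple quotient}

\subsection{Negligible morphisms}
By Theorem \ref{thm:verdier}, $\Ho\T$ is an essentially small $k$-linear rigid symmetric monoidal category. The trivial module is not a summand of a free $\Lambda$-module, so $\one\notin\C_-$. Theorem \ref{thm:vanishing} then gives $[\one,\one]=k$. Since $\gamma$ is a tensor functor, $\tr\gamma(f)$ is the supertrace of $f$ for each endomorphism $f$ in $\T$.

A morphism $u\in[X,Y]$ is \emph{negligible} if $\tr(vu)=0$ for all $v\in[Y,X]$. These morphisms form a tensor ideal $\N$ \cite[Section 7.1]{AK}. The quotient $\Ho\T/\N$ is again rigid symmetric monoidal with $\End(\one)=k$.

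\subsection{Semisimplicity}
We use Deligne's theorem \cite[Th\'eor\`eme 0.6]{Deligne-tensorielles} in the following form. Let $\mathcal A$ be an essentially small $k$-linear abelian rigid symmetric monoidal category with $\End(\one)=k$, in which each object is annihilated by some Schur functor. Then $\mathcal A$ is tensor equivalent to $\Rep(G',\epsilon)$. Here $G'$ is an affine supergroup scheme, $\epsilon\in G'(k)$ is an element with $\epsilon^2=1$ inducing the parity automorphism of $G'$, and $\Rep(G',\epsilon)$ consists of the finite dimensional representations on which $\epsilon$ acts by the parity.

\begin{thm}\label{thm:semisimple}
The category $\Ho\T/\N$ is semisimple abelian. It is tensor equivalent to $\Rep(G',\epsilon)$ for an affine supergroup scheme $G'$.
\end{thm}

\begin{proof}
Every object of $\Ho\T$ is isomorphic to some $X^{(d)}$. The surjectivity in Corollary \ref{cor:lift} passes to direct summands. Hence every object is a finite direct sum of indecomposable modules $Z\in\T$ for which $\End_\T(Z)\to[Z,Z]$ is onto.

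For such a $Z$, Fitting's lemma gives $\End_\T(Z)=k\cdot\mathrm{id}\oplus\mathfrak r$ with a nilpotent ideal $\mathfrak r$. If $f\in\mathfrak r$ and $g\in\End_\T(Z)$, then $gf$ is nilpotent and has supertrace $0$. The $\gamma(g)$ exhaust $[Z,Z]$, so $\gamma(f)$ is negligible. Thus in $\Ho\T/\N$ the object $Z$ is either zero or has endomorphism ring $k$.

Let $u$ be a nonzero morphism in $\Ho\T/\N$ between two objects with endomorphism ring $k$. There is a $v$ with $\tr(vu)=\tr(uv)\neq0$. Then $vu$ and $uv$ are nonzero scalars, so $u$ is invertible. It follows that $\Ho\T/\N$ is a direct sum of copies of the category of finite dimensional vector spaces. It is therefore semisimple abelian.

A module of dimension $a|b$ is annihilated by the Schur functor of the rectangle with $a+1$ rows and $b+1$ columns. The tensor functor $\T\to\Ho\T/\N$ commutes with Schur functors and is essentially surjective. So Deligne's theorem applies.
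\end{proof}


\section{Remarks on categories with weights}\label{sec:weights}

\subsection{General orderings}
Return to a pair $H\subset G$ as in Part 1. Suppose the simple objects of $\C$ and $\D$ are labelled by a partially ordered set. Let $\C^{\leq w}$ and $\D^{\leq w}$ consist of the objects whose simple subquotients are all $\leq w$. Assume, as in \cite[Definition 9.1]{HW}, that $U$ and $F$ respect these subcategories.

\begin{prop}\label{prop:weights}
Assume in addition that $M\otimes-$ preserves each $\D^{\leq w}$. Then $Q$ preserves each $\C^{\leq w}$, and $[L(\mu),L(\lambda)]=0$ for $\mu<\lambda$.
\end{prop}

\begin{proof}
By \eqref{eq:tensor} the functors $V\otimes-$ and $F(M)\otimes-$ preserve $\C^{\leq w}$. The module $\Omega$ is a union of subquotients of the modules $V\otimes F(M)^{\otimes i}$. This gives the first claim, and the second follows from Proposition \ref{prop:hom}.
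\end{proof}

The additional assumption holds for $GL(m|n)$ and the weight ordering, since the weights of $M$ are $\leq0$.

\subsection{The additional assumption}
Theorem 11.1 of the arXiv version of \cite{HW} asserts the vanishing without such an assumption, for an arbitrary ordering respected by $U$ and $F$. In that generality it does not hold.

\begin{example}
Let $G_0=\mathbb G_m$. Let the odd part of $\g$ be abelian with basis $x,y$ of weights $1,3$, and let $\h=\g_0\oplus kx$. The simple objects in the principal blocks of $\C$ and of $\D$ are the lines $k_i$ of weight $i$ and parity $i \bmod 2$. Put $h(i)=3-i$ if $i\equiv2 \bmod 3$ and $h(i)=-i$ otherwise. Order the $k_i$ by the values $h(i)$, and treat the parity shifted block in the same way. The module $F(k_i)$ has composition factors $k_i$ and $k_{i+3}<k_i$, so $U$ and $F$ respect the truncations. Also $k_0<k_2$.

The module $\Lambda(x)\otimes k_2$, with $y$ acting by zero, lies in $\C_-$ and is an extension of $k_2$ by $k_3$. So $k_3[1]\cong k_2$ in $\Ho\C$, and $V=F(k_0)$ gives a triangle $k_3\to V\to k_0\to k_2$. If the last arrow were zero, then $k_3\neq0$ would be a summand of $V$ in $\Ho\C$. But $V$ is cofibrant and $\Hom_\C(V,k_3)=0$, so $[V,k_3]=0$. Hence $[k_0,k_2]\neq0$.
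\end{example}


\end{document}
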